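\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\unu}{{\boldsymbol{\nu}}}
\newcommand{\uemptyset}{{\boldsymbol{\emptyset}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Abar}{\overline{\mathcal{A}}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\begin{document}

\title{Block weights of Ariki-Koike algebras and heights on the abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C20, 05E10}

\begin{abstract}
Jacon and Lecouvey showed that the Uglov map preserves the weight of a multipartition in the sense of Fayers. We give a short elementary proof. Each site of the abacus receives an explicit height, and the two terms in Fayers' formula become the total height of the beads before and after they are pushed to the core.
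\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\mathbb{F}$, an element $\eta\in\mathbb{F}^*$ of finite order $e\geq 2$, two positive integers $l$ and $n$, and $\bs=(s_1,\ldots,s_l)\in\Z^l$. These data determine an Ariki-Koike algebra $\mathbb{F}\mathcal{H}_n^{\bs}(\eta)$. It is generated by $T_0,\ldots,T_{n-1}$, subject to the braid relations of type $B_n$ and to
\[
(T_0-\eta^{s_1})\cdots(T_0-\eta^{s_l})=0,\qquad (T_i-\eta)(T_i+1)=0\quad(1\leq i<n).
\]

For $l=1$, the Specht modules of this algebra are labelled by partitions, and its blocks are governed by the removal of rim $e$-hooks. What is left of a partition when no further hook can be removed determines the block, and the number of hooks removed is the weight of the block.

For $l>1$, the labels are $l$-partitions. Lyle and Mathas \cite{LM} proved that blocks are classified by the numbers of nodes of each residue, and Fayers \cite{Fa} defined the weight $p_{(e,\bs)}$ as a quadratic function of these numbers. Jacon and Lecouvey brought hook removal back into the picture by means of a map $\tau_{e,\bs}$ from $l$-partitions to partitions, due to Uglov \cite{Ug}. Their main theorem \cite[\S 3.2]{JL} says that, if $s_1\leq\cdots\leq s_l\leq s_1+e$, then every $l$-partition $\ulambda$ satisfies
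\[
p_{(e,\bs)}(\ulambda)=p_{(e,s_1+\cdots+s_l)}(\tau_{e,\bs}(\ulambda)).
\]
Their proof is an induction on the rank. It uses a recursion for the weight obtained from the Fock space, a comparison of the addable and removable nodes of $\ulambda$ and of $\tau_{e,\bs}(\ulambda)$, a separate analysis of the nodes of residue $0$, and the known description of the weight for $l=1$. They also remark that a comparison of residues might give a more direct proof, at the price of heavier calculations. Among later works, Li and Tan \cite{LT} study the $e$-weight of $\tau_{e,\bs}(\ulambda)$ for arbitrary $\bs$, and identify Fayers' weight with its minimum on an orbit of the extended affine Weyl group. Declercq and Jacon \cite{DJ} read the theorem through level-rank duality, and Hu, Huang, Li and Qi \cite[\S 6]{HHLQ} consider analogues in other affine types.

Our purpose is to prove the theorem by a single count. We attach to the position $k$ of the $j$th runner of the abacus the height
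\[
h(j,k)=l-j+\frac12+\sum_{m=1}^{l}\left\lfloor\frac{k-s_m}{e}\right\rfloor .
\]
When $\ulambda$ is built from the empty $l$-partition, the total height gained by the beads is the linear term of Fayers' formula. Each rim $e$-hook removed from $\tau_{e,\bs}(\ulambda)$ then costs one unit of height, and what remains at the end is the quadratic term. None of the four ingredients listed above is needed. In particular, all residues are treated alike, and the case $l=1$ is proved along with the others. The only outside input is the classical dictionary between partitions and abaci.

The count builds on familiar ideas. Summing half-integers over beads and gaps, so that a packed runner of charge $d$ contributes $d^2/2$, is the usual energy of the infinite wedge space (see for example \cite[Appendix A]{Ok}). For $l=1$, the description of a core by the differences of consecutive residue numbers is due to Garvan, Kim and Stanton \cite{GKS}. Sorting the sites of an $l$-abacus by residue is the combinatorial form of level-rank duality \cite{Ug,DJ}, and the elementary operations are those of \cite[\S 4.1]{JL}. Our contribution is the choice of $h$ and the resulting proof. The theorem and its two corollaries belong to Jacon and Lecouvey.

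Section 2 collects the definitions. Section 3 contains the whole proof. In Section 4 we recover the applications to cores and blocks, and work out an example.

\section{Multipartitions and abaci}

This section only fixes notation, which is essentially that of \cite{JL}. Here and in Section 3, $e$ and $l$ may be any positive integers.

\subsection{Partitions, residues and weights}

A {\it partition} is a nonincreasing sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of nonnegative integers, almost all zero. Its {\it $e$-weight} $\omega_e(\lambda)$ is the number of rim $e$-hooks that one removes from it, one after another, until none is left.

Write $\Pi^l$ for the set of {\it $l$-partitions}, that is, of $l$-tuples $\ulambda=(\lambda^1,\ldots,\lambda^l)$ of partitions, and $\uemptyset$ for the empty one. A {\it node} of $\ulambda$ is a triple $(a,b,j)$ with $a\geq1$, $1\leq j\leq l$ and $1\leq b\leq\lambda^j_a$. The number of nodes is the {\it rank} of $\ulambda$. Given a {\it multicharge} $\bs\in\Z^l$, the node $(a,b,j)$ has {\it content} $b-a+s_j$, and its {\it residue} is its content modulo $e$. Let $c_i(\ulambda)$ be the number of nodes of residue $i$, the index being read modulo $e$, and put
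\[
d_i(\ulambda):=c_i(\ulambda)-c_{i+1}(\ulambda).
\]

\begin{Def}[Fayers \cite{Fa}]
The {\it block weight} of $\ulambda$ with respect to $(e,\bs)$ is
\[
p_{(e,\bs)}(\ulambda):=\sum_{m=1}^{l}c_{s_m}(\ulambda)-\frac12\sum_{i\in\Z/e\Z}d_i(\ulambda)^2 .
\]
\end{Def}

The multicharges occurring in the theorem form the set
\[
\Abar^l_e:=\{\bs\in\Z^l\mid s_1\leq s_2\leq\cdots\leq s_l\leq s_1+e\}.
\]

\subsection{Abaci}\label{abaci}

An {\it abacus} is a subset of $\Z$ which differs from $\Z_{<0}$ in finitely many places. Its elements are thought of as positions carrying a bead. We use two classical facts \cite[\S 2.7]{JK}. First, every abacus equals
\[
L_s(\lambda):=\{\lambda_a-a+s\mid a\geq1\}
\]
for exactly one partition $\lambda$ and one integer $s$. Second, removing a rim $e$-hook from $\lambda$ is the same as moving a bead of $L_s(\lambda)$ from a position $k$ to an empty position $k-e$.

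A {\it site} is an element $(j,k)$ of $S:=\{1,\ldots,l\}\times\Z$, pictured as the position $k$ on the $j$th runner. For $i\in\Z/e\Z$, let $S_i$ be the set of sites $(j,k)$ with $k\equiv i \pmod e$. An {\it $l$-abacus} is a subset of $S$ of the form
\[
L_{\bs}(\ulambda):=\{(j,k)\in S\mid k\in L_{s_j}(\lambda^j)\}\qquad(\ulambda\in\Pi^l,\ \bs\in\Z^l).
\]
For instance, $L_{\bs}(\uemptyset)=\{(j,k)\mid k<s_j\}$. When a part $\lambda^j_a$ grows from $b-1$ to $b$, its bead advances by one step and arrives at $b-a+s_j$. In other words,
\begin{equation}\label{node}
\text{adding a node of content $k$ to $\lambda^j$ moves a bead from $(j,k-1)$ to $(j,k)$.}
\end{equation}

\subsection{Uglov map and elementary operations}\label{uglov}

Since $(q,j)\mapsto ql+l-j$ is a bijection from $\Z\times\{1,\ldots,l\}$ to $\Z$, the formula
\begin{equation}\label{u}
u(j,qe+r):=(ql+l-j)e+r\qquad(q\in\Z,\ 0\leq r<e)
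\end{equation}
defines a bijection $u:S\to\Z$, which sends $S_i$ onto the residue class $i$. We have $u(j,k)<0$ exactly when $k<0$, so $u$ takes $l$-abaci to abaci. The {\it Uglov map} sends $\ulambda\in\Pi^l$ to the partition $\tau_{e,\bs}(\ulambda)$ represented by the abacus $u(L_{\bs}(\ulambda))$. For $l=1$ it is the identity.

For a site $x$, define $x^-$ by $u(x^-)=u(x)-e$. Explicitly,
\begin{equation}\label{minus}
(j,k)^-=(j+1,k)\quad\text{if } j<l,\qquad (l,k)^-=(1,k-e).
\end{equation}
An {\it elementary operation} on an $l$-abacus moves a bead from a site $x$ to the site $x^-$, provided the latter is empty. Under $u$, this is exactly the removal of a rim $e$-hook. Hence every maximal sequence of elementary operations starting from $L_{\bs}(\ulambda)$ has length $\omega_e(\tau_{e,\bs}(\ulambda))$.

\section{Heights and weights for Ariki-Koike algebras}

We first record three properties of the height, and then carry out the count.

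\subsection{The height of a site}

\begin{Def}
Let $\bs\in\Abar^l_e$. The {\it height} of the site $(j,k)$ is
\[
h(j,k):=l-j+\frac12+\sum_{m=1}^{l}\left\lfloor\frac{k-s_m}{e}\right\rfloor .
\]
\end{Def}

Parts (1) and (3) below explain this formula: $h$ numbers the sites of each $S_i$ consecutively, with the origin placed where the beads of the empty $l$-partition stop.

\begin{Prop}\label{height}
Let $\bs\in\Abar^l_e$.
\begin{enumerate}
\item The function $h$ maps each $S_i$ bijectively onto $\Z+\frac12$, and $h(x^-)=h(x)-1$ for all $x\in S$.
\item The difference $h(j,k)-h(j,k-1)$ is the number of indices $m$ such that $s_m\equiv k\pmod e$.
\item We have $L_{\bs}(\uemptyset)=\{x\in S\mid h(x)<0\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
We have $h(j,qe+r)=(ql+l-j)+h(l,r)$. By \eqref{u}, the function $h-u/e$ is therefore constant on each $S_i$, which gives (1). For (2), note that $\lfloor t/e\rfloor-\lfloor (t-1)/e\rfloor$ is $1$ if $e$ divides the integer $t$, and $0$ otherwise.

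For (3), suppose first that $k\geq s_j$. Then $k-s_m\geq0$ for $m\leq j$ and $k-s_m\geq-e$ for $m>j$. The sum of the floors is thus at least $-(l-j)$, and $h(j,k)>0$. Suppose now that $k<s_j$. Then $k-s_m<e$ for $m<j$ and $k-s_m<0$ for $m\geq j$. The sum of the floors is thus at most $-(l-j+1)$, and $h(j,k)<0$.
\end{proof}

\subsection{Computation of the block weight}

\begin{Th}[Jacon--Lecouvey]\label{main}
For all $\bs\in\Abar^l_e$ and $\ulambda\in\Pi^l$, with $s:=s_1+\cdots+s_l$, we have
\[
p_{(e,\bs)}(\ulambda)=\omega_e(\tau_{e,\bs}(\ulambda))=p_{(e,s)}(\tau_{e,\bs}(\ulambda)).
\]
\end{Th}

\begin{proof}
Write $c_i=c_i(\ulambda)$, $d_i=d_i(\ulambda)$ and $w=\omega_e(\tau_{e,\bs}(\ulambda))$. Define the {\it energy} of an $l$-abacus $X$ by
\[
E(X):=\sum_{x\in X,\ h(x)>0}h(x)\;-\sum_{x\notin X,\ h(x)<0}h(x).
\]
By Proposition \ref{height}(3), both sums are finite and $E(L_{\bs}(\uemptyset))=0$. Filling an empty site $y$ adds $h(y)$ to the energy, whatever the sign of $h(y)$. So moving a bead from $x$ to $y$ adds $h(y)-h(x)$.

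Start from $L_{\bs}(\uemptyset)$ and add the nodes of $\ulambda$ one at a time. By \eqref{node}, a node of residue $i$ moves a bead from $S_{i-1}$ to $S_i$. By Proposition \ref{height}(2), it raises the energy by the number of $m$ with $s_m\equiv i\pmod e$. Altogether, $S_i$ has a net gain of $c_i-c_{i+1}=d_i$ beads, and
\[
E(L_{\bs}(\ulambda))=\sum_{m=1}^{l}c_{s_m}.
\]

Now perform elementary operations until none is possible, and call the result $Y$. This takes $w$ operations. Each of them keeps the moving bead in the same $S_i$ and, by Proposition \ref{height}(1), lowers the energy by $1$. Since $Y$ admits no further operation, its beads in $S_i$ fill exactly the sites below some height. The beads of $L_{\bs}(\uemptyset)$ filled the sites of $S_i$ below height $0$, and the net gain since then is $d_i$. Therefore
\begin{equation}\label{core}
Y\cap S_i=\{x\in S_i\mid h(x)<d_i\}.
\end{equation}
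For either sign of $d_i$, the contribution of $S_i$ to $E(Y)$ is then $\frac12+\frac32+\cdots+(|d_i|-\frac12)=\frac12d_i^2$. We conclude that
\[
w=E(L_{\bs}(\ulambda))-E(Y)=\sum_{m=1}^{l}c_{s_m}-\frac12\sum_{i\in\Z/e\Z}d_i^2=p_{(e,\bs)}(\ulambda).
\]

This is the first equality. For $l=1$, it says that $p_{(e,t)}(\mu)=\omega_e(\mu)$ for every partition $\mu$ and every $t\in\Abar^1_e=\Z$. Taking $\mu=\tau_{e,\bs}(\ulambda)$ and $t=s$ gives the second equality.
\end{proof}

\begin{Rem}
The hypothesis on $\bs$ enters only through Proposition \ref{height}(3). It cannot be dropped: for $\bs=(1,0)$, the empty $2$-partition has block weight $0$, but its abacus admits an elementary operation. As in \cite{JL}, the theorem nevertheless computes the block weight for any $\bs\in\Z^l$. Replace each $s_j$ by its remainder modulo $e$, and reorder the pairs $(\lambda^j,s_j)$ so that the charges are nondecreasing. This leaves the block weight unchanged and brings the multicharge into $\Abar^l_e$.
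\end{Rem}

\section{Applications and an example}

The same count yields the consequences for cores and blocks obtained in \cite[\S 4.1]{JL}. Throughout this section, $\bs\in\Abar^l_e$.

\subsection{Cores and blocks}

Following \cite{JL}, call $\ulambda$ a {\it reduced $(e,\bs)$-core} if
\[
L_{s_1}(\lambda^1)\subset L_{s_2}(\lambda^2)\subset\cdots\subset L_{s_l}(\lambda^l)\subset L_{s_1+e}(\lambda^1).
\]

\begin{Cor}
The block weight of $\ulambda$ is nonnegative. It vanishes if and only if $\ulambda$ is a reduced $(e,\bs)$-core.
\end{Cor}

\begin{proof}
By Theorem \ref{main}, the block weight is the length of a maximal sequence of elementary operations. By \eqref{minus}, the inclusions above say precisely that no such operation is possible.
\end{proof}

The {\it core} of $\ulambda$ is the pair $(\unu,\mathbf{v})\in\Pi^l\times\Z^l$ such that $L_{\mathbf{v}}(\unu)$ is the final $l$-abacus $Y$ in the proof of Theorem \ref{main}. Formula \eqref{core} gives it in closed form. To pass to the algebra of the introduction, we use the theorem of Lyle and Mathas \cite{LM}: the Specht modules labelled by two $l$-partitions $\ulambda$ and $\umu$ of rank $n$ lie in the same block of $\mathbb{F}\mathcal{H}_n^{\bs}(\eta)$ if and only if $c_i(\ulambda)=c_i(\umu)$ for all $i\in\Z/e\Z$.

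\begin{Cor}
Let $\ulambda$ and $\umu$ be $l$-partitions of rank $n$. Their Specht modules lie in the same block of $\mathbb{F}\mathcal{H}_n^{\bs}(\eta)$ exactly when their cores are equal.
\end{Cor}

\begin{proof}
By \eqref{core}, the cores are equal if and only if $d_i(\ulambda)=d_i(\umu)$ for all $i$, that is, if and only if $c_i(\ulambda)-c_i(\umu)$ does not depend on $i$. These $e$ differences add up to $n-n=0$, so they are all equal if and only if they all vanish.
\end{proof}

\subsection{An example}

We revisit an example of \cite[\S 4.1]{JL}, in which $e=4$, $\bs=(0,1,3)$ and $\ulambda=((3,2),(1,1),(2,2,1))$. The table lists the numbers $2h(j,k)$, with a box around each site of $L_{\bs}(\ulambda)$. All sites further to the left carry a bead, and all sites further to the right are empty.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccccccc}
k & -3 & -2 & -1 & 0 & 1 & 2 & 3 & 4 & 5\\
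\hline
j=3 & \boxed{-7} & \boxed{-7} & \boxed{-5} & -3 & \boxed{-1} & -1 & \boxed{1} & \boxed{3} & 5\\
j=2 & \boxed{-5} & \boxed{-5} & -3 & \boxed{-1} & \boxed{1} & 1 & 3 & 5 & 7\\
j=1 & \boxed{-3} & -3 & -1 & \boxed{1} & 3 & \boxed{3} & 5 & 7 & 9
\end{array}
\]
The three runners contribute $4$, $2$ and $4$ to the energy. Since $(c_0,c_1,c_2,c_3)=(4,3,2,3)$, the total $10$ is indeed $c_0+c_1+c_3$.

Next, $(d_0,d_1,d_2,d_3)=(1,1,-1,-1)$. By \eqref{core}, we get $Y$ from $L_{\bs}(\uemptyset)$ by filling the sites $(1,0)$ and $(2,1)$, of height $\frac12$, and emptying the sites $(3,2)$ and $(1,-1)$, of height $-\frac12$. Thus $E(Y)=2$, the block weight is $10-2=8$, and the core is $((1),\emptyset,\emptyset)$ with multicharge $(0,2,2)$. This agrees with the result found in \cite{JL} by performing the eight operations.

\end{document}
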